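\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[a4paper,textwidth=16.5cm,textheight=24cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcJ}{\mathcal J}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\msM}{\mathscr M}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\car}{\mathbf 1}
\newcommand{\eqdef}{\coloneqq}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
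\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Superposition for signed solutions]{The sharp threshold for the superposition of signed solutions to the continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider signed solutions of $\partial_t\mu+\dive(v\mu)=w\mu$, where $w$ is bounded and $v$ is a bounded continuous field with exactly one integral curve through each point. Non-negative solutions are then transported by the flow. We prove that signed solutions need not be, already for $w=0$. This settles the continuous case of a problem of Ambrosio and Bernard. For every $d\ge2$ and every modulus of continuity which fails the Osgood condition, we construct a divergence-free field with that modulus and with a unique flow, for which any two bounded densities on a cube having the same integral are joined by a solution lying in every $L^p$, $p<\infty$. Neither the modulus nor the integrability can be improved. We also determine the exact dimensions in which such a failure occurs for general, divergence-free and autonomous fields.
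\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

This paper determines when the characteristics of a continuous vector field describe all the \emph{signed} solutions of the continuity equation with reaction
\begin{equation}\label{eq:cer}
\partial_t\mu_t+\dive(v_t\mu_t)=w_t\mu_t\qquad\text{in }\mathcal D'\big((0,T)\times\R^d\big).
\end{equation}
Here $v\colon[0,T]\times\R^d\to\R^d$ is bounded and continuous, $w\colon[0,T]\times\R^d\to\R$ is bounded and Borel, and solutions are narrowly continuous curves $\mu\in\mcC([0,T];\msM(\R^d))$ of finite signed measures.

We say that $v$ has a \emph{unique flow} if for every $(s,x)\in[0,T]\times\R^d$ there is exactly one curve $t\mapsto X_{s\to t}(x)$ on $[0,T]$ which solves $\gamma'=v_t(\gamma)$, $\gamma(s)=x$. In this case every initial datum generates the \emph{Lagrangian solution}
\begin{equation}\label{eq:lagr}
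\mu_t=(X_{0\to t})_\sharp\big(W_{0\to t}\,\mu_0\big),\qquad W_{0\to t}(x)\eqdef\exp\int_0^tw_r(X_{0\to r}(x))\diff r .
\end{equation}
The question is whether there are other solutions.

\medskip
\noindent{\bf Superposition principles and uniqueness.}
A non-negative solution of \eqref{eq:cer} is a superposition of weighted integral curves. For $w=0$ this is Ambrosio's superposition principle \cite[Theorem~8.2.1]{AGS}. Maniglia \cite{Man} treated bounded reactions, and Almi and Sodini \cite{AS} recently proved the principle for arbitrary Borel fields of finite quadratic energy. If the flow is unique, a superposition of integral curves has the form \eqref{eq:lagr}. Hence uniqueness for the ODE implies uniqueness among non-negative solutions.

Signed solutions arise as soon as two solutions are subtracted or an equation is linearized, and for them the known results require quantitative regularity of $v$. The comparison principle of \cite[Proposition~3.1]{AS} assumes local Lipschitz bounds. Bahouri and Chemin \cite{BC} treated log-Lipschitz fields. Ambrosio and Bernard \cite{AB} proved that, for $w=0$, all signed solutions are Lagrangian if $v$ has a spatial modulus of continuity $\omega$ satisfying the Osgood condition
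\begin{equation}\label{eq:osgood}
\int_0^1\frac{\diff r}{\omega(r)}=\infty .
\end{equation}
They asked whether a unique flow of homeomorphisms is enough. Bernard \cite{Ber} repeated the question and showed that uniqueness holds for a Baire-generic field. Bonicatto and Gusev \cite{BG} found counterexamples with discontinuous fields. These rest on a field with no integral curves, a mechanism which Peano's theorem rules out under continuity. They left the continuous case open, and answered it positively for autonomous fields on the line. In a related direction, Caravenna and Crippa \cite[Remark~5.6]{CC} observed that uniqueness of the trajectory from a given point does not control the curves from that point which follow the field both forward and backward in time.

Several non-uniqueness results for continuous divergence-free fields are known, see for instance \cite{MS,BCK}. R.~Colombo and Kumar \cite{CK} obtained two non-negative solutions in $L^\infty_tL^1_x$ with the same datum for every non-Osgood modulus, so their fields have non-unique trajectories. R.~Colombo and Sorella \cite[Theorem~1.5]{CS} gave a continuous Sobolev field with a signed solution which is not a superposition of finite total variation. That field is assembled from those of \cite{BCK}, whose trajectories are also non-unique. These results therefore leave open whether the PDE can be ill-posed when the ODE is well-posed.

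\medskip
\noindent{\bf Our contribution.}
We show that it can, and we find exactly when. A \emph{modulus} is a continuous, increasing, concave function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. We consider four classes of bounded continuous fields, each with a critical dimension $d_*$.
\begin{center}
\begin{tabular}{l|cc}
 & no condition on $\dive v$ & $\dive v=0$\\ \hline
time-dependent & $d_*=1$ & $d_*=2$\\
autonomous & $d_*=2$ & $d_*=3$
\end{tabular}
\end{center}

\begin{theorem}[Signed superposition]\label{thm:class}
Let $\mathcal V$ be one of these four classes of fields on $[0,T]\times\R^d$, let $\omega$ be a modulus, and let $w$ be a bounded Borel function. The following are equivalent:
\begin{enumerate}
\item for every $v\in\mathcal V$ which has a unique flow and satisfies $|v_t(x)-v_t(y)|\le C\omega(|x-y|)$ for some constant $C$, all the signed solutions of \eqref{eq:cer} are Lagrangian;
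\item either $\omega$ satisfies \eqref{eq:osgood}, or $d<d_*$.
\end{enumerate}
\end{theorem}

The main content is the implication (1)$\Rightarrow$(2): for $d\ge d_*$, assuming uniqueness of all trajectories does not allow any weakening of the Osgood condition. For incompressible fields we prove much more. Let $Q\eqdef[-1,1]^d$.

\begin{theorem}[Incompressible fields]\label{thm:main}
Let $d\ge2$, let $\omega$ be a modulus which fails \eqref{eq:osgood}, and let $\Phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing. There are a closed ball $B\supset Q$ and a divergence-free field $v$, supported in $[0,T]\times B$, such that:
\begin{enumerate}
\item $|v_t(x)-v_s(y)|\le C\omega(|t-s|+|x-y|)$ for some constant $C$;
\item $v$ has a unique flow, and $X_{0\to T}$ is the identity;
\item for all $f_0,f_1\in L^\infty(\R^d)$ vanishing outside $Q$ and having the same integral, equation \eqref{eq:cer} with $w=0$ has a solution $\rho$, supported in $[0,T]\times B$, such that
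\[
\rho_0=f_0,\qquad\rho_T=f_1,\qquad\rho\in\bigcap_{1\le p<\infty}\mcC([0,T];L^p(\R^d)),\qquad\sup_{t}\int_B\Phi(|\rho_t|)\diff x<\infty ;
\]
\item for every bounded Borel $w$, the solutions of \eqref{eq:cer} in $\bigcap_{p<\infty}\mcC([0,T];L^p(\R^d))$ with zero initial datum form an infinite-dimensional space.
\end{enumerate}
\end{theorem}

Thus every particle returns to its starting point, while the final density on $Q$ is arbitrary apart from conservation of mass. The field does not depend on the data. With $\omega(r)=r\log^2(1/r)$ for small $r$, it is H\"older continuous with every exponent below $1$.

The integrability in (3) is optimal. If $\rho$ were bounded from one side, then one of $c\car_B\pm\rho$ would be a non-negative solution for large $c$. It would be Lagrangian, and this forces $f_0=f_1$.

On the line the field can in addition be taken in every Sobolev space $W^{1,p}$, $p<\infty$.

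\begin{theorem}[The line]\label{thm:line}
Let $d=1$ and let $\omega$ be a modulus which fails \eqref{eq:osgood}. There is a compactly supported field $v\in\bigcap_{p<\infty}L^1(0,T;W^{1,p}(\R))$ satisfying (1) and (2) of Theorem~\ref{thm:main} and the following property. For every $f\in L^\infty(\R)$ vanishing outside $Q$ and having zero integral, equation \eqref{eq:cer} with $w=0$ has a solution with $\mu_0=0$ and $\mu_T=f$, such that $\mu_t$ is absolutely continuous for a.e.\ $t$.
\end{theorem}

A discrete model shows how signed mass can travel farther than any particle.

\begin{example}\label{ex:discrete}
Consider the sites $0,1,\dots,N$. At time $1$ allow exchanges across the edges $\{j,j+1\}$ with $j$ even, and at time $2$ across those with $j$ odd. A particle moves by at most two sites, and so does non-negative mass. However,
\[
\delta_N-\delta_0=\sum_{j\text{ even}}(\delta_{j+1}-\delta_j)+\sum_{j\text{ odd}}(\delta_{j+1}-\delta_j),
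\]
so a signed evolution can turn $\delta_0$ into $\delta_N$ in the same two steps.
\end{example}

\medskip
\noindent{\bf Outline of the proof.}
We want to create a function $f$ of zero integral out of the zero datum. After a smooth deformation, $f$ is written as a sum of functions of zero integral on very small overlapping cubes. Each of these is created by a smaller version of the same procedure, and the deformation is then undone. The deformation makes the cubes so small that the error in the equation disappears in the limit. As in Example~\ref{ex:discrete}, the cubes are activated in an order which lets a trajectory use only a bounded number of them.

This yields the key estimate. If $D_n$ is the largest net displacement of an integral curve during the procedure at the $n$-th scale $h_n$, then
\begin{equation}\label{eq:key}
\frac{D_n}{h_n}\le\frac12\,\frac{D_{n+1}}{h_{n+1}} .
\end{equation}
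These ratios are bounded, so they all vanish, and uniqueness of the flow follows.

To obtain \eqref{eq:key} for every non-Osgood modulus, we need incompressible deformations whose contraction and expansion factors agree up to a constant, however large they are. We build them from the Peano snake of Alberti, Crippa and Mazzucato \cite{ACM}. Creating a solution by unmixing goes back to Depauw \cite{Dep}, and conjugating small perturbations by the maps already constructed is in the spirit of Anosov and Katok \cite{AK}.

\medskip
\noindent{\bf Perspectives.}
The theorems show that a theory of uniqueness or stability for signed solutions of \eqref{eq:cer} cannot rest on well-posedness of the characteristic system alone. For Sobolev fields with bounded divergence, the optimal range of exponents for uniqueness was found in \cite{BCK,CS}. We do not address whether non-uniqueness outside that range persists for continuous fields with a unique flow.

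\medskip
\noindent{\bf Plan of the paper.}
Section~\ref{s:prelim} fixes the notation and reduces the problem to $w=0$. Section~\ref{s:low} proves uniqueness below the critical dimension. Section~\ref{s:nested} contains the general construction and the proof of \eqref{eq:key}. Section~\ref{s:mixers} provides the incompressible building blocks, and Section~\ref{s:proofs} proves the three theorems.

\section{Preliminaries and notation}\label{s:prelim}

We identify an integrable function with the measure having that density, and $\Psi_\sharp$ always denotes the push-forward of measures. We write $|E|$ for the Lebesgue measure of $E$, and $\Lip(\Psi,E)$ for the Lipschitz constant of $\Psi$ on $E$. In the plane, $e^\perp$ is the counterclockwise rotation of $e$ by a right angle and $\nabla^\perp=(-\partial_2,\partial_1)$. We set
\[
\mcZ\eqdef\Big\{f\in L^\infty(\R^d): f=0\text{ outside }Q,\ \int f\diff x=0\Big\}.
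\]
If $\omega$ fails \eqref{eq:osgood}, then $\Omega(r)\eqdef\int_0^r\diff s/\omega(s)$ is finite and tends to $0$ with $r$. By the uniform boundedness principle, a narrowly continuous curve has finite norm $\sup_t|\mu_t|(\R^d)$. With this norm $\mcC([0,T];\msM(\R^d))$ is a Banach space.

Let $v$ be bounded and continuous. By Peano's theorem every local integral curve extends to $[0,T]$. If the flow is unique, the Ascoli--Arzel\`a theorem shows that $X_{s\to t}(x)$ is continuous in $(s,t,x)$ and is the locally uniform limit of the flows of the mollifications of $v$. In particular the maps $X_{s\to t}$ are homeomorphisms, and they preserve Lebesgue measure if $\dive v=0$. By linearity, all solutions are Lagrangian if and only if zero is the only solution with zero initial datum.

We use the following special case of \cite[Theorem~1]{AB}.

\begin{theorem}[Ambrosio--Bernard]\label{thm:AB}
Let $v$ be bounded and Borel with $|v_t(x)-v_t(y)|\le C\omega(|x-y|)$, where $\omega$ satisfies \eqref{eq:osgood}. Then every solution $\mu\in\mcC([0,T];\msM(\R^d))$ of \eqref{eq:cer} with $w=0$ is Lagrangian.
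\end{theorem}

\begin{lemma}[Removing the reaction]\label{le:reaction}
Let $v$ be bounded and continuous with a unique flow, and let $w$ be bounded and Borel. There is a linear bijection, preserving initial data, between the solutions of \eqref{eq:cer} and the solutions of the same equation with $w=0$. If $\dive v=0$, this bijection and its inverse preserve $\mcC([0,T];L^p(\R^d))$ for $1\le p<\infty$.
\end{lemma}

\begin{proof}
Define an operator on $\mcC([0,T];\msM(\R^d))$ by
\[
(\mcK\mu)_t\eqdef\int_0^t(X_{s\to t})_\sharp(w_s\mu_s)\diff s .
\]
We have $\|\mcK^n\|\le(T\sup|w|)^n/n!$, so $I-\mcK$ has the inverse $\sum_n\mcK^n$. The chain rule along the flow and Fubini's theorem give $\partial_t\mcK\mu+\dive(v\,\mcK\mu)=w\mu$, and $(\mcK\mu)_0=0$. Hence $\mu$ solves \eqref{eq:cer} if and only if $(I-\mcK)\mu$ solves the equation without reaction. If the flow preserves Lebesgue measure, $\mcK$ acts on $\mcC([0,T];L^p(\R^d))$ with the same bounds.
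\end{proof}

\section{Uniqueness below the critical dimension}\label{s:low}

The case $d=1$ of the next statement is due to Bonicatto and Gusev \cite{BG}. In the plane we use the stream function as a coordinate, as is done in \cite{ABC} for bounded solutions.

\begin{proposition}\label{prop:low}
Let $v$ be a bounded, continuous, autonomous field with a unique flow. Assume that $d=1$, or that $d=2$ and $\dive v=0$. Then every solution of \eqref{eq:cer} with $w=0$ and $\mu_0=0$ vanishes.
\end{proposition}

\begin{proof}
We treat $d=2$; for $d=1$ omit the coordinate $h$ below. Extend $\mu$ by zero to negative times. The measure $\Theta\eqdef\mu_t\diff t$ solves the equation on $(-\infty,T)\times\R^2$, and test functions of class $\mcC^1_c$ are admissible. Write $v=\nabla^\perp H$ with $H\in\mcC^1(\R^2)$.

Let $v(\bar x)\ne0$, say $v_1(\bar x)\ne0$. Then $(a,h)=(x_1,H(x))$ are $\mcC^1$ coordinates near $\bar x$. Choose a compact neighbourhood $U$ of $\bar x$ which is a rectangle in these coordinates and on which $v_1=\alpha(a,h)$ does not vanish. Take smooth non-vanishing functions $\alpha_j$ converging uniformly to $\alpha$, and set
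\[
\sigma\eqdef\int_{\bar x_1}^a\frac{\diff a'}{\alpha(a',h)},\qquad\sigma_j\eqdef\int_{\bar x_1}^a\frac{\diff a'}{\alpha_j(a',h)} .
\]
The map $(\sigma,h)$ is a homeomorphism of $U$ onto its image, and it turns the flow into translation at unit speed in $\sigma$. The functions $\sigma_j$ are of class $\mcC^1$ in $x$. Since $v\cdot\nabla H=0$, we have $\sigma_j\to\sigma$ and $v\cdot\nabla\sigma_j=\alpha/\alpha_j\to1$ uniformly on $U$.

Let $\psi(t,\sigma,h)$ be smooth and compactly supported in the product of $(-\infty,T)$ and the image of the interior of $U$. For large $j$ the function $\psi(t,\sigma_j,H)$, extended by zero outside $U$, is an admissible test function. In the limit we obtain
\[
\int_{(-\infty,T)\times U}(\partial_t\psi+\partial_\sigma\psi)(t,\sigma,H)\diff\Theta=0 .
\]
So in the coordinates $(t,\sigma,h)$ the measure $\Theta$, and hence its support, is locally invariant under translations in the direction $(1,1,0)$.

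Now let $\gamma\colon\R\to\R^2$ be a non-constant trajectory. By uniqueness it never meets $\{v=0\}$. The set $\{t<T:(t,\gamma(t))\in\supp\Theta\}$ is therefore open and closed in $(-\infty,T)$. It contains no negative time, so it is empty. Hence $v=0$ on $\supp\Theta$, the equation becomes $\partial_t\Theta=0$, and $\mu=0$.
\end{proof}

\section{Nested fields with a unique flow}\label{s:nested}

In this section $d\ge1$ and $\omega$ is a modulus which fails \eqref{eq:osgood}. We fix a closed ball $B=\overline{B_R(0)}\supset Q$, an integer $m\ge1$ and a number $\delta\in(0,1)$. We also fix a \emph{family of mixers}, by which we mean fields $u^{i,k}\in\mcC_c^\infty((0,1)\times B_R(0);\R^d)$, for $1\le i\le d$ and $k\ge0$, such that
\begin{equation}\label{eq:mixers}
|u^{i,k}|+|\partial_tu^{i,k}|\le K5^{-k},\qquad|\nabla u^{i,k}|\le K
\end{equation}
for some constant $K$. We denote by $\Psi^{i,k}$ the diffeomorphism obtained by following $u^{i,0},\dots,u^{i,k-1}$ in this order, each for a unit time. It maps $B$ onto $B$ and is the identity outside $B$.

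\begin{definition}\label{def:schedule}
Let $k,S\ge1$ and $\eps\eqdef\delta5^{-k}$. A \emph{schedule} of depth $k$ with $S$ slots is a family of finite, possibly empty, sets $Z^i_s\subset\R^d$, for $1\le i\le d$ and $1\le s\le S$, such that for every $i$:
\begin{enumerate}
\item[(S1)] for each $s$, the balls $z+\eps B$, $z\in Z^i_s$, are pairwise disjoint and contained in $B$;
\item[(S2)] if $s_1<\dots<s_\ell$, $z_j\in Z^i_{s_j}$, and $z_j+\eps B$ meets $z_{j+1}+\eps B$ for all $j<\ell$, then $\ell\le m$;
\item[(S3)] $\Lip\big((\Psi^{i,k})^{-1},z+\eps B\big)\le(2dm\eps)^{-1}$ for all $s$ and all $z\in Z^i_s$.
\end{enumerate}
A \emph{splitting} of $f\in\mcZ$ is a family of bounded functions $f^i_{s,z}$, $z\in Z^i_s$, each vanishing outside $z+\eps Q$ and having zero integral, such that
\begin{equation}\label{eq:splitting}
f=\sum_{i=1}^d\sum_{s=1}^S\sum_{z\in Z^i_s}(\Psi^{i,k})^{-1}_\sharp f^i_{s,z}.
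\end{equation}
\end{definition}

By (S1) and (S2), for each $i$ a given point lies in $z+\eps B$ for at most $m$ pairs $(s,z)$ with $z\in Z^i_s$.

\subsection{Construction of the field}\label{ss:construction}

For every $n\ge0$ let $(Z^{n,i}_s)$ be a schedule of depth $k_n$ with $S_n$ slots. Set
\[
\eps_n\eqdef\delta5^{-k_n},\qquad h_0=N_0\eqdef1,\qquad h_{n+1}\eqdef\eps_nh_n,\qquad N_{n+1}\eqdef dS_nN_n,
\]
and assume that
\begin{equation}\label{eq:time}
\sum_{n\ge0}N_n\,\Omega(h_n)<\infty .
\end{equation}

For $0\le k<k_n$ put $r\eqdef5^{-k}h_n$ and $\vartheta\eqdef r/\omega(r)$, and consider the \emph{elementary field}
\begin{equation}\label{eq:elementary}
(t,x)\longmapsto\frac{h_n}{\vartheta}\,u^{i,k}\Big(\frac t\vartheta,\frac x{h_n}\Big),\qquad 0\le t\le\vartheta .
\end{equation}
Let $b^{n,i}$ be the concatenation in time of these fields for $k=0,\dots,k_n-1$, and let $\tau_n$ be its duration. Its final flow map is $h_n\Psi^{i,k_n}(\cdot/h_n)$. Since $r/\omega(r)\le\frac54\int_{r/5}^r\diff s/\omega(s)$, we have $\tau_n\le\frac54\Omega(h_n)$. By \eqref{eq:time}, the numbers $T_n\eqdef2dN_n^{-1}\sum_{j\ge n}N_j\tau_j$ are finite, and
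\begin{equation}\label{eq:Tn}
T_n=d\,(2\tau_n+S_nT_{n+1}),\qquad N_nT_n\to0 .
\end{equation}

We define fields $v^n$ on $[0,T_n]\times\R^d$ as follows. The interval $[0,T_n]$ is divided into $d$ \emph{rounds} of equal length. The $i$-th round consists of the following phases, with time measured from the start of each.
\begin{itemize}
\item For a time $\tau_n$ the field is $b^{n,i}_t$.
\item Then come $S_n$ \emph{slots} of length $T_{n+1}$. In the $s$-th slot the field is $\sum_{z\in Z^{n,i}_s}v^{n+1}_t(x-h_nz)$.
\item For a final time $\tau_n$ the field is $-b^{n,i}_{\tau_n-t}$.
\end{itemize}
Repeated substitution determines $v^n$ at all times except those lying in an infinite nested sequence of slots. At those times we set $v^n=0$. By (S1), $v^n$ vanishes outside $h_nB$. We put $v\eqdef v^0$.

After $n$ substitutions we obtain a family $\mcJ_n$ of $N_n$ closed subintervals of $[0,T_0]$, of length $T_n$ and with disjoint interiors. We call them the slots of \emph{level} $n$; thus $\mcJ_0=\{[0,T_0]\}$. On $J\in\mcJ_n$ the field $v$ is a sum of translates of $v^n$. These are supported in pairwise disjoint translates of $h_nB$ contained in $B$, which we call the \emph{active balls} of $J$. We write $a(J)\eqdef\min J$, and $J'\prec J$ if $J'\in\mcJ_{n+1}$ and $J'\subset J$. By \eqref{eq:Tn}, the closed set $\mcN\eqdef\bigcap_n\bigcup_{J\in\mcJ_n}J$ is negligible.

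\subsection{Key tool: the displacement estimate}

\begin{proposition}[Uniqueness of the flow]\label{prop:flow}
The field $v$, extended by zero to all times, satisfies $|v_t(x)-v_s(y)|\le C\omega(|t-s|+|x-y|)$. It has a unique flow, and the flow map across any slot of any level is the identity. If the mixers are divergence-free, so is $v$.
\end{proposition}

\begin{proof}
We argue for all the fields $v^n$ simultaneously.

\medskip\noindent\emph{Claim 1.} Each $v^n$ has modulus of continuity $C\omega$ in $(t,x)$.

\smallskip\noindent\emph{Proof of Claim 1.}
By \eqref{eq:mixers}, the field \eqref{eq:elementary} is bounded by $K\omega(r)$. Its spatial gradient is bounded by $K\omega(r)/r$, and its time derivative by $K\omega(r)^2/r\le K\omega(1)\omega(r)/r$. The same bounds hold for its time reversal, and for a sum of translates with disjoint supports. The increment of such a sum between two points of space-time at distance $\ell$ is at most
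\[
C\min\{\omega(r),\ell\,\omega(r)/r\}\le C\omega(\ell),
\]
because $\omega$ is increasing and concave. The field $v^n$ is a countable sum of fields of this kind with disjoint time supports. At two given points at most two of the terms are non-zero, which proves the claim. This description also gives the assertion on the divergence.

\medskip\noindent\emph{Claim 2.} Every integral curve $\gamma\colon[0,T_n]\to\R^d$ of $v^n$ satisfies $\gamma(T_n)=\gamma(0)$.

\smallskip\noindent\emph{Proof of Claim 2.}
If a field vanishes outside finitely many disjoint closed balls, then each of its integral curves is either constant outside their union or confined to one of them. Let $D_n$ be the supremum of $|\gamma(T_n)-\gamma(0)|$ over all integral curves of $v^n$. The preceding remark gives $D_n\le2Rh_n$.

Fix an integral curve $\gamma$ and a round $i$, and put $\Psi\eqdef h_n\Psi^{i,k_n}(\cdot/h_n)$. Let $y_0,\dots,y_{S_n}$ be the positions of $\gamma$ at the endpoints of the slots of this round. The first and last phases are smooth, so $\gamma$ starts the round at $\Psi^{-1}(y_0)$ and ends it at $\Psi^{-1}(y_{S_n})$.

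Say that $\gamma$ \emph{uses} the $s$-th slot if during that slot it lies in a ball $h_n(z+\eps_nB)$ with $z\in Z^{n,i}_s$. There it is a translate of an integral curve of $v^{n+1}$, so $|y_s-y_{s-1}|\le D_{n+1}$. By (S3),
\[
|\Psi^{-1}(y_s)-\Psi^{-1}(y_{s-1})|\le\frac{D_{n+1}}{2dm\eps_n}.
\]
In all other slots $\gamma$ is constant. Hence the balls of two successive used slots have a point in common, and by (S2) at most $m$ slots of the round are used. Summing over these slots and over the $d$ rounds gives $D_n\le D_{n+1}/(2\eps_n)$, which is \eqref{eq:key}. Therefore $D_n/h_n\le2^{-j}\cdot2R$ for every $j$, and $D_n=0$.

\medskip\noindent\emph{Claim 3.} Two integral curves $\gamma,\tilde\gamma$ of $v^n$ which agree at some time $t_0$ coincide.

\smallskip\noindent\emph{Proof of Claim 3.}
The curve equal to $\gamma$ before $t_0$ and to $\tilde\gamma$ after $t_0$ is an integral curve. Applying Claim~2 to it and to $\tilde\gamma$, we get $\gamma(0)=\tilde\gamma(T_n)=\tilde\gamma(0)$.

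By Claim~2 for $v^{n+1}$, each curve has the same position at the two ends of every slot. Outside the slots the field is smooth. Hence $\gamma=\tilde\gamma$ outside the slots and at their endpoints. In a given slot the two curves are either constant and equal, or they are translates by the same vector of two integral curves of $v^{n+1}$ with the same initial point. Repeating the argument $j$ times, we find that $\gamma=\tilde\gamma$ outside a set of measure $N_{n+j}T_{n+j}/N_n$. This tends to zero, so $\gamma=\tilde\gamma$ by continuity.

\smallskip
Integral curves exist by Peano's theorem, and the proof is complete.
\end{proof}

The proposition has the following consequence. If $J\in\mcJ_n$ and $J'\prec J$ belongs to the $i$-th round of $J$, then
\begin{equation}\label{eq:parentchild}
X_{a(J)\to a(J')}(x_0+h_ny)=x_0+h_n\Psi^{i,k_n}(y),\qquad y\in B,
\end{equation}
for every active ball $x_0+h_nB$ of $J$, and this map is the identity outside the active balls. In particular $X_{0\to t}$ is a smooth diffeomorphism whenever $t$ is the initial time of a slot, and whenever $t\notin\mcN$.

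\subsection{Construction of the solutions}\label{ss:solutions}

Assume that for each $n$ a splitting of every element of $\mcZ$ has been chosen for the $n$-th schedule. Fix $f\in\mcZ$. We attach to each slot $J\in\mcJ_n$ a function $g_J$ which vanishes outside the active balls of $J$, and which on each active ball $x_0+h_nB$ has the form $\tilde f((\cdot-x_0)/h_n)$ for some $\tilde f\in\mcZ$.

We start from $g_{[0,T_0]}\eqdef f$. Let $g_J$ be given, and let $J'\prec J$ be the $s$-th slot of the $i$-th round. On each active ball of $J$ we split the corresponding $\tilde f$ and set
\[
g_{J'}(x_0+h_ny)\eqdef\sum_{z\in Z^{n,i}_s}\tilde f^i_{s,z}(y),\qquad y\in B.
\]
Extended by zero, this function has the required form at level $n+1$. Define $F_J\eqdef(X_{a(J)\to0})_\sharp g_J$, an integrable function with $\|F_J\|_1=\|g_J\|_1$. By \eqref{eq:splitting} and \eqref{eq:parentchild},
\begin{equation}\label{eq:additive}
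F_J=\sum_{J'\prec J}F_{J'} .
\end{equation}

Let $\theta_J$ be the continuous function which is $0$ before $J$, affine on $J$, and $1$ after $J$. Set
\[
F^n_t\eqdef\sum_{J\in\mcJ_n}\theta_J(t)F_J .
\]
By \eqref{eq:additive} we have $F^n_0=0$ and $F^n_{T_0}=f$. Moreover $F^{n+1}_t=F^n_t$ if $t$ lies in no slot of level $n$, while
\begin{equation}\label{eq:increment}
F^{n+1}_t-F^n_t=\sum_{J'\prec J}\big(\theta_{J'}(t)-\theta_J(t)\big)F_{J'}\qquad\text{if }t\in J\in\mcJ_n .
\end{equation}

\begin{proposition}[Non-Lagrangian solutions]\label{prop:solution}
Assume that
\begin{equation}\label{eq:conditions}
\sum_{n\ge0}\max_{J\in\mcJ_n}\sum_{J'\prec J}\|g_{J'}\|_1<\infty,\qquad\lim_{n\to\infty}h_n\sum_{J\in\mcJ_n}\|g_J\|_1=0 .
\end{equation}
Then $F^n$ converges to some $F$ in $\mcC([0,T_0];L^1(\R^d))$. The curve $\mu_t\eqdef(X_{0\to t})_\sharp F_t$ is narrowly continuous and solves $\partial_t\mu+\dive(v\mu)=0$, with $\mu_0=0$ and $\mu_{T_0}=f$. The measure $\mu_t$ is absolutely continuous for $t\notin\mcN$.
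\end{proposition}

\begin{proof}
The convergence follows from \eqref{eq:increment} and the first condition. Narrow continuity, the values at the endpoints and absolute continuity follow from the properties of the flow proved above. It remains to check the equation.

Let $\mu^n_t\eqdef(X_{0\to t})_\sharp F^n_t=\sum_{J\in\mcJ_n}\theta_J(t)(X_{a(J)\to t})_\sharp g_J$, and let $\varphi\in\mcC_c^\infty((0,T_0)\times\R^d)$. The chain rule along the flow and an integration by parts in time give
\[
\int_0^{T_0}\!\!\int(\partial_t\varphi+v\cdot\nabla\varphi)\diff\mu^n_t\diff t=-\sum_{J\in\mcJ_n}\frac1{|J|}\int_J\int\varphi_t\big(X_{a(J)\to t}(x)\big)\,g_J(x)\diff x\diff t .
\]
For $t\in J$ the map $X_{a(J)\to t}$ sends each active ball of $J$ into itself, and $g_J$ has zero integral on each of these balls. On each ball we may therefore subtract from $\varphi_t$ its value at the centre. This bounds the right-hand side in absolute value by $Rh_n\|\nabla\varphi\|_\infty\sum_J\|g_J\|_1$, which tends to zero. Since $\mu^n_t\to\mu_t$ in total variation, uniformly in $t$, the equation follows.
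\end{proof}

\section{Incompressible mixers and schedules}\label{s:mixers}

In this section $d\ge2$, and all constants depend only on $d$. We prove the following statement.

\begin{proposition}[Incompressible schedules]\label{prop:schedule}
There are $R$, $m$, $\delta$, a constant $A\ge2$ and a family of divergence-free mixers with the following property. For all integers $M,k\ge1$ with $5^k\ge M$ there is a schedule of depth $k$ with $mM$ slots such that:
\begin{enumerate}
\item for all $i$ and $s$, the balls $z+\eps B$, $z\in Z^i_s$, have total volume at most $2|B|/M$;
\item every $f\in\mcZ$ has a splitting with $\|f^i_{s,z}\|_\infty\le A\|f\|_\infty$.
\end{enumerate}
\end{proposition}

It is essential that $m$, $\delta$ and $A$ do not depend on $k$ or $M$.

\subsection{Mixers with matching contraction and expansion}

The geometric construction below is that of the Peano snake in \cite{ACM}. We give a proof because we need bounds on the derivatives of the flow map that are uniform in the number of steps.

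\begin{lemma}\label{le:snake}
There are divergence-free fields $u^k\in\mcC_c^\infty((0,1)\times\R^2;\R^2)$, $k\ge0$, which are supported in a fixed ball and satisfy the bounds \eqref{eq:mixers}, such that the map $\Psi^k$ obtained by following $u^0,\dots,u^{k-1}$ satisfies
\begin{equation}\label{eq:hyperbolic}
|\partial_1\Psi^k|\le C5^k,\qquad|\partial_2\Psi^k|\le C5^{-k}\qquad\text{on }[-2,2]^2,
\end{equation}
with $C$ independent of $k$.
\end{lemma}

\begin{proof}
\emph{Step 1: arcs and tracks.}
Let $\Sigma\eqdef[0,1]^2$ and $p\eqdef(0,\frac12)$. For $e\in\{e_1,e_2,-e_2\}$ let $p_e\eqdef(\frac12,\frac12)+\frac e2$. An \emph{arc of type $e$ and speed $\lambda$} is a smooth embedding $c\colon[0,1]\to\Sigma$ which meets $\partial\Sigma$ only at its endpoints, divides $\Sigma$ into two parts of equal area, and satisfies
\begin{equation}\label{eq:ends}
c(s)=p+\lambda se_1\ \text{ near }s=0,\qquad c(s)=p_e+\lambda(s-1)e\ \text{ near }s=1 .
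\end{equation}
Fix an arc $c^e$ of speed $1$ for each type, with $c^{e_1}(s)=(s,\frac12)$.

A \emph{track of order $k$} is an enumeration $\Sigma_0,\dots,\Sigma_{25^k-1}$ of the squares of the grid of mesh $5^{-k}$ in $\Sigma$ in which consecutive squares share a side, together with a side of the first square and a side of the last one lying on $\partial\Sigma$. Each square thus has an entry side and an exit side, which we require to be distinct. Let $\Lambda_j$ be the orientation-preserving similarity which maps $\Sigma$ onto $\Sigma_j$ and the left side onto the entry side. Let $e(j)$ be the type for which $\Lambda_j(p_{e(j)})$ lies on the exit side. By \eqref{eq:ends}, the curve
\begin{equation}\label{eq:trackcurve}
(j+s)25^{-k}\longmapsto\Lambda_j\big(c^{e(j)}(s)\big),\qquad 0\le s\le1,
\end{equation}
is a smooth embedding. Half of each $\Sigma_j$ lies on its left, so it divides $\Sigma$ into two parts of equal area.

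We use three tracks of order $1$, all entering through the middle square of the left column. In terms of the moves up, down, left and right, the first two are
\[
\mathsf U^2\mathsf R\mathsf D^3\mathsf L\mathsf D\mathsf R^2\,\mathsf U^4\mathsf R^2\mathsf D\mathsf L\mathsf D^3\mathsf R\mathsf U^2
\qquad\text{and}\qquad
\mathsf U^2\mathsf R\mathsf D^3\mathsf L\mathsf D\mathsf R^2\,\mathsf U^3\mathsf R\mathsf D^3\mathsf R\mathsf U^4\mathsf L^2 .
\]
They exit at $p_{e_1}$ and $p_{e_2}$, respectively. The third is the mirror image of the second and exits at $p_{-e_2}$. Through \eqref{eq:trackcurve} they define arcs $\hat c^e$ of type $e$ and speed $5$.

\smallskip
\emph{Step 2: deformation of the arcs.}
We construct a smooth family $c^e_t$, $t\in[0,1]$, of arcs of type $e$ and speed $\lambda(t)\eqdef1+4t$, with $c^e_0=c^e$ and $c^e_1=\hat c^e$. The formulas \eqref{eq:ends} will hold on neighbourhoods independent of $t$.

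Let $\beta$ be a diffeomorphism of $[0,1]$ which is affine with slope $5$ near both endpoints, and put $\beta_t(s)\eqdef(1-t)s+t\beta(s)$. The arcs $c^e\circ\beta$ and $\hat c^e$ agree near their endpoints. By the smooth Schoenflies theorem and Smale's theorem \cite{Sma}, any two such arcs in a square are isotopic. That is, there is a smooth isotopy $\Xi_t$, compactly supported in the open square, with $\Xi_0=\mathrm{id}$ and $\Xi_1\circ c^e\circ\beta=\hat c^e$.

We now correct the areas. Choose global smooth coordinates, ranging over $\R^2$, on the open square, in which $c^e$ is the horizontal axis. Let $O$ be the lower half-plane in these coordinates. Let $\psi_r$ be the flow of $\zeta\partial_2$, where $\zeta\in\mcC_c^\infty(\R^2;[0,1])$ equals $1$ on $[-L,L]^2$. The area $\alpha(t,r)$ of $\Xi_t(\psi_r(O))$, measured in $\Sigma$, is smooth and satisfies $\partial_r\alpha>0$. The set $(-L,L)^2$ is contained in $\psi_L(O)$ and is disjoint from $\psi_{-L}(O)$. Hence, if $L$ is large, $\alpha(t,-L)<\frac12<\alpha(t,L)$ for all $t$. The equation $\alpha(t,r(t))=\frac12$ thus defines a smooth function $r$ with $r(0)=r(1)=0$. We take $c^e_t\eqdef\Xi_t\circ\psi_{r(t)}\circ c^e\circ\beta_t$.

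\smallskip
\emph{Step 3: tubes and stream functions.}
For a regular curve $c$, let $\nu\eqdef(c')^\perp/|c'|$ and define the curvature by $\nu'=-\kappa c'$. For small $|y|$ set
\begin{equation}\label{eq:tube}
\Gamma[c](s,y)\eqdef c(s)+\eta\,\nu(s),\qquad\text{where }\eta\text{ is the small root of }\ |c'(s)|\Big(\eta-\frac{\kappa(s)\eta^2}2\Big)=y .
\end{equation}
The Jacobian of this map is $|c'|(1-\kappa\eta)\partial_y\eta=1$. By compactness there is $\sigma\in(0,\frac14)$ such that every $G^e_t\eqdef\Gamma[c^e_t]$ embeds $[0,1]\times[-2\sigma,2\sigma]$ into $\Sigma$, with only the two ends of the tube on $\partial\Sigma$.

Let $s_*\in\{0,1\}$, and let $p_*$ and $e_*$ be the position and the direction of the arc at $s_*$. For $s$ near $s_*$,
\[
G^e_t(s,y)=p_*+\lambda(t)(s-s_*)e_*+\lambda(t)^{-1}y\,e_*^\perp .
\]
Since $G^e_t$ preserves area, the velocity $\partial_tG^e_t\circ(G^e_t)^{-1}$ is divergence-free on the tube. The tube is simply connected, so this velocity has a stream function. In the coordinates $x=p_*+\xi_1e_*+\xi_2e_*^\perp$ near either end, the stream function equals $-(\lambda'/\lambda)\xi_1\xi_2$ plus a constant. Up to sign, the difference between the two constants is the flux of the velocity through $c^e_t$. This flux is the time derivative of the area on one side of $c^e_t$, which is zero. So both constants may be taken to be zero.

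Multiply the stream function by $\chi(y)$, where $\chi\in\mcC_c^\infty((-2\sigma,2\sigma))$ equals $1$ near $[-\sigma,\sigma]$, and extend it by zero. We obtain a smooth function $H^e$ on $[0,1]\times\Sigma$. Near the entry and exit sides it equals
\begin{equation}\label{eq:junction}
-\frac{\lambda'(t)}{\lambda(t)}\,\xi_1\xi_2\,\chi\big(\lambda(t)\xi_2\big),
\end{equation}
and near the other two sides it vanishes. For $|y|\le\sigma$, the curve $t\mapsto G^e_t(s,y)$ is an integral curve of $\nabla^\perp H^e$.

\smallskip
\emph{Step 4: iteration.}
Start from the track of order $0$ which crosses $\Sigma$ from left to right. Pass from order $k$ to order $k+1$ by replacing each $\Sigma_j$ with the image under $\Lambda_j$ of the track of order $1$ and type $e(j)$. For the track of order $k$ define
\[
H^k_t\eqdef25^{-k}H^{e(j)}_t\circ\Lambda_j^{-1}\ \text{ on }\Sigma_j,\qquad G^k_t\big((j+s)25^{-k},y\big)\eqdef\Lambda_j\big(G^{e(j)}_t(s,y)\big).
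\]
The expression \eqref{eq:junction} is the same for both ends and all types, so $H^k$ is smooth on $[0,1]\times\Sigma$. Across the two ends of the track we continue $H^k$ by the rescaled expression \eqref{eq:junction}, multiplied by a fixed cutoff in $\xi_1$ which equals $1$ near $0$. Elsewhere outside $\Sigma$ we set $H^k=0$. The fields $u^k\eqdef\nabla^\perp H^k$ are smooth and supported in a fixed ball, and they satisfy \eqref{eq:mixers} by scaling. For $|y|\le\sigma$, the curve $t\mapsto G^k_t(s,y)$ is an integral curve of $u^k$.

On the $j$-th piece of $\hat c^e$, the speed and the curvature are five times those of $c^{e(j)}$. The root $\eta$ in \eqref{eq:tube} is therefore divided by $5$, which gives
\[
\Gamma[\hat c^e]\big((j+s)/25,y\big)=\Lambda_j\big(\Gamma[c^{e(j)}](s,y)\big)
\]
for the tracks of order $1$. It follows that $G^k_1=G^{k+1}_0$ for every $k$. Since $G^0_0(s,y)=(s,\frac12+y)$, we obtain
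\[
\Psi^k(s,\tfrac12+y)=G^k_0(s,y),\qquad0\le s\le1,\quad|y|\le\sigma .
\]
By the definition of $G^k_0$, the bounds \eqref{eq:hyperbolic} hold on this strip. Finally we conjugate by a fixed translation and dilation so that the strip contains $[-2,2]^2$, and we reparametrize time so that the fields vanish near $t=0$ and $t=1$.
\end{proof}

\begin{lemma}\label{le:mixers}
There are $R\ge2\sqrt d$, $K\ge1$ and a family of divergence-free mixers such that, for all $i$ and $k$:
\begin{enumerate}
\item every closed ball of radius $5^{-k}/K$ centred in $\Psi^{i,k}(Q)$ is contained in $B$, and $(\Psi^{i,k})^{-1}$ is $K5^k$-Lipschitz on it;
\item $Q$ is a union of closed boxes $P$ of volume $5^{-kd}|Q|$ with disjoint interiors, each of length $2$ in the direction $e_i$, such that $\Psi^{i,k}(P)$ has diameter at most $K5^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By permuting the coordinates it suffices to treat $i=2$. Write $x=(x',x'')\in\R^2\times\R^{d-2}$ and set $u^{2,k}_t(x)\eqdef\chi(x'')(u^k_t(x'),0)$. Here $\chi$ is a cutoff equal to $1$ near $[-2,2]^{d-2}$, and it is omitted if $d=2$. These fields form a family of divergence-free mixers for suitable $R$ and $K$. On $2Q$ the map $\Psi\eqdef\Psi^{2,k}$ is $(\Psi^k(x'),x'')$.

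The matrix $D\Psi^k$ has size $2\times2$ and determinant $1$, so it has the same norm as its inverse. After enlarging $K$, \eqref{eq:hyperbolic} gives $|(D\Psi)^{-1}|\le K5^k$ on $2Q$. Consider a segment of length at most $5^{-k}/K$ starting in $\Psi(Q)$. As long as its preimage stays in $2Q$, that preimage has length at most $1$, so it cannot leave $2Q$. The balls in (1) are therefore contained in $\Psi(2Q)\subset B$, and the Lipschitz bound follows from their convexity.

For (2), take boxes with sides $2\cdot25^{-k}$ in the direction $e_1$, $2$ in the direction $e_2$, and $2\cdot5^{-k}$ in the other directions. The bound on the diameters follows from \eqref{eq:hyperbolic}, after enlarging $K$ again.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:schedule}}

Take the mixers of Lemma~\ref{le:mixers} and an integer $L>3R$. Set $m\eqdef L^d$ and $\delta\eqdef(2dmK)^{-1}$, and recall that $\eps=\delta5^{-k}$. The cubes $q_z\eqdef z+\frac\eps3Q$, $z\in\frac{2\eps}3\Z^d$, tile $\R^d$, and $z+\eps Q$ is the union of the cubes which meet $q_z$. Let
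\[
Z^i\eqdef\big\{z\in\tfrac{2\eps}3\Z^d:q_z\cap\Psi^{i,k}(Q)\ne\emptyset\big\}.
\]

\smallskip
\emph{Step 1: the schedule.}
Colour the lattice with $m$ colours, according to the residues modulo $L$ of the integer coordinates. Distinct points of the same colour are at distance more than $2R\eps$, so their balls are disjoint. Divide the points of $Z^i$ of each colour into $M$ sets whose cardinalities differ by at most one. List these sets as $Z^i_1,\dots,Z^i_{mM}$, one colour after another.

In a sequence as in (S2), the colour changes at every step and never returns. So its length is at most $m$. Each ball $z+\eps B$, $z\in Z^i$, lies within distance $2R\eps\le5^{-k}/K$ of a point of $\Psi^{i,k}(Q)$. Since $K5^k=(2dm\eps)^{-1}$, Lemma~\ref{le:mixers}(1) gives (S1) and (S3).

The balls of one colour are disjoint and contained in $B$, so there are at most $\eps^{-d}$ of them. The balls of one slot thus have total volume at most $(M^{-1}+\eps^d)|B|\le2|B|/M$. This proves (1).

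\smallskip
\emph{Step 2: the splitting.}
For functions on $Q$, let $E_i$ denote the average in the variable $x_i$. Given $f\in\mcZ$, set $f^i\eqdef(I-E_i)E_{i-1}\cdots E_1f$ on $Q$. Then $f=\sum_if^i$ and $\|f^i\|_\infty\le2\|f\|_\infty$. Fix $i$ and put $\Psi\eqdef\Psi^{i,k}$. For every box $P$ of Lemma~\ref{le:mixers}(2), the function
\[
g_P\eqdef\Psi_\sharp(f^i\car_P)=(f^i\car_P)\circ\Psi^{-1}
\]
has zero integral, because $f^i$ has zero average in $x_i$.

Let $Z_P\subset Z^i$ be the set of those $z$ for which $q_z$ meets $\Psi(P)$. The diameter of $\Psi(P)$ is at most $K\eps/\delta$, so $Z_P$ has at most $n_0=n_0(d)$ elements. Join two of them when their cubes meet. The resulting graph is connected because $\Psi(P)$ is connected. Choose a rooted spanning tree, with parent map $\pi$. If $z$ is not the root, let $c_z$ be the integral of $g_P$ over the cubes of $z$ and of its descendants, and let $\ell_z\eqdef c_z\car_{q_{\pi(z)}}/|q_z|$. For the root let $\ell_z\eqdef0$. Define
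\[
g_{P,z}\eqdef g_P\car_{q_z}-\ell_z+\sum_{z':\,\pi(z')=z}\ell_{z'} .
\]
These functions add up to $g_P$. Each has zero integral, vanishes outside $z+\eps Q$, and is bounded by $(2n_0+1)\|g_P\|_\infty$.

The sets $\Psi(P)$ have disjoint interiors, volume $5^{-kd}|Q|$ and diameter at most $K5^{-k}$. Hence at most $n_1=n_1(d)$ of them meet a given cube $q_z$. For $z\in Z^i_s$ put $f^i_{s,z}\eqdef\sum_{P:\,z\in Z_P}g_{P,z}$. Then \eqref{eq:splitting} holds, and (2) holds with $A\eqdef2n_1(2n_0+1)$. \qed

\section{Proofs of the main theorems}\label{s:proofs}

We construct the examples on the interval $[0,T_0]$ of Section~\ref{s:nested}. A linear change of time transfers them to $[0,T]$. Since $\omega$ is concave, this affects only the constant $C$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\Phi(r)\ge e^r$. Take $R,m,\delta,A$ and the mixers of Proposition~\ref{prop:schedule}. First choose integers
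\[
M_n\ge2^n\,\Phi\big((n+1)A^{n+1}\big)
\]
and put $S_n\eqdef mM_n$. This determines all the numbers $N_n$. Then choose $k_n\ge1$ recursively, so large that $5^{k_n}\ge M_n$ and
\begin{equation}\label{eq:choice}
N_{n+1}\big(\Omega(h_{n+1})+A^{n+1}h_{n+1}\big)\le2^{-n}.
\end{equation}
At level $n$ use the schedule and the splittings of Proposition~\ref{prop:schedule} with $M=M_n$ and $k=k_n$. Condition \eqref{eq:time} holds, so Proposition~\ref{prop:flow} gives a divergence-free field satisfying (1) and (2).

To prove (3), apply the construction of Section~\ref{ss:solutions} to $f\eqdef f_1-f_0\in\mcZ$. For $J\in\mcJ_n$ we have $\|g_J\|_\infty\le A^n\|f\|_\infty$. Together with \eqref{eq:choice}, this gives the second condition in \eqref{eq:conditions}.

By Proposition~\ref{prop:schedule}(1), the union $U_J$ of the active balls of $J\in\mcJ_n$ has volume at most $a_n$, where $a_0\eqdef|B|$ and
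\begin{equation}\label{eq:an}
a_n\eqdef\frac{2|B|}{M_{n-1}}\le\frac{4|B|}{2^n\,\Phi(nA^n)},\qquad n\ge1 .
\end{equation}
The slots $J'\prec J$ of a given round all have the same map $X_{a(J')\to0}$. This map preserves volume, and each point lies in at most $m$ of the active balls of these slots. Therefore
\begin{equation}\label{eq:pointwise}
\sum_{J'\prec J}|F_{J'}|\le dmA^{n+1}\|f\|_\infty\car_{V_J},\qquad V_J\eqdef X_{a(J)\to0}(U_J)\subset B,\qquad|V_J|\le a_n .
\end{equation}
Since $\Phi(r)\ge e^r$, the series $\sum_nA^na_n^{1/p}$ converges for every $p<\infty$. For $p=1$ this gives the first condition in \eqref{eq:conditions}. By \eqref{eq:increment}, it also shows that $F^n\to F$ in $\mcC([0,T_0];L^p(\R^d))$ for every $p<\infty$. By Proposition~\ref{prop:solution},
\[
\rho_t\eqdef(f_0+F_t)\circ X_{t\to0}
\]
is a solution which joins $f_0$ to $f_1$. It is continuous with values in $L^p$, because the flow is continuous and preserves volume.

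Fix $t$. By \eqref{eq:increment} and \eqref{eq:pointwise}, the function $F^{n+1}_t-F^n_t$ is bounded by $dmA^{n+1}\|f\|_\infty$ and vanishes outside a set $V_n$ of volume at most $a_n$, with $V_0=B$. Since $\sum_na_n<\infty$, for a.e.\ $x\in B$ there is a largest $n$ with $x\in V_n$. For this $n$ we have $|f_0(x)+F_t(x)|\le cA^n$, where $c$ depends only on $d$ and on the data. Hence
\[
\int_B\Phi(|\rho_t|)\diff x=\int_B\Phi(|f_0+F_t|)\diff x\le\sum_{n\ge0}a_n\Phi(cA^n).
\]
The last sum is independent of $t$, and it is finite by \eqref{eq:an}. This proves (3).

Taking $f_0=0$ and arbitrary $f_1\in\mcZ$ gives (4) for $w=0$. The general case follows from Lemma~\ref{le:reaction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
There is only one round, and we drop the index $i$. Let $R\eqdef\frac75$, $m\eqdef8$ and $\delta\eqdef\frac1{16}$. Choose $\xi\in\mcC_c^\infty((-R,R))$ with $\xi(x)=x$ for $|x|\le\frac65$, and a non-negative $\beta\in\mcC_c^\infty((0,1))$ with integral $\log5$. The fields
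\[
u^k_t(x)\eqdef-\beta(t)\,5^{-k}\xi(5^kx)
\]
form a family of mixers, and $\Psi^k(x)=5^{-k}x$ for $|x|\le\frac65$.

\smallskip
\emph{Step 1: the schedule.}
Let $\eps=5^{-k}/16$ and $z_j\eqdef\frac32j\eps$ for $|j|\le11$. Each slot contains a single point. We list first the points $z_j$ with $j$ even, then those with $j$ odd, and we run through this list four times. This gives $92$ slots, arranged in eight consecutive blocks. Within a block the intervals $z_j+\eps B$ are disjoint, since $3\eps>2R\eps$. Hence (S2) holds. All these intervals lie in $[-18\eps,18\eps]\subset\Psi^k([-\frac65,\frac65])$, where $(\Psi^k)^{-1}$ has slope $5^k=(2m\eps)^{-1}$. This gives (S1) and (S3).

\smallskip
\emph{Step 2: the splitting.}
Let $f\in\mcZ$. Then $\Psi^k_\sharp f=V'$, where $V$ is Lipschitz, vanishes outside $[-16\eps,16\eps]$, and satisfies $2\|V\|_\infty\le\|V'\|_1=\|f\|_1$. Let $\chi_j$ equal $1$ within distance $\eps/2$ of $z_j$, vanish beyond distance $\eps$, and be affine in between. Then $\sum_j\chi_j=1$ on $[-16\eps,16\eps]$. Assign the function $\frac14(V\chi_j)'$ to each of the four occurrences of $z_j$. This is a splitting of $f$, and
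\[
\big\|\tfrac14(V\chi_j)'\big\|_1\le\tfrac14\big(\|V'\|_1+2\|V\|_\infty\big)\le\tfrac12\|f\|_1 .
\]

\smallskip
\emph{Step 3: conclusion.}
We have $N_n=92^n$. Choose the depths $k_n$ so that $h_n+\Omega(h_n)\le e^{-n^2}$ for $n\ge1$. Every slot has exactly one active ball, and $\|g_J\|_1\le2^{-n}\|f\|_1$ for $J\in\mcJ_n$. Hence \eqref{eq:time} and \eqref{eq:conditions} hold, and Propositions~\ref{prop:flow} and~\ref{prop:solution} give the field and the solutions.

Finally, the elementary field \eqref{eq:elementary} lasts a time $\vartheta$, has gradient at most $K/\vartheta$, and is now supported in an interval of length $2R5^{-k}h_n$. Thus, for every $p<\infty$,
\[
\int_0^{T_0}\|\partial_xv_t\|_{L^p}\diff t\le C\sum_{n\ge0}92^n\sum_{k\ge0}(5^{-k}h_n)^{1/p}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Lemma~\ref{le:reaction} we may assume that $w=0$.

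Suppose that (2) holds. If $\omega$ satisfies \eqref{eq:osgood}, then (1) follows from Theorem~\ref{thm:AB}. That theorem also covers divergence-free fields on the line, which do not depend on $x$. The remaining cases with $d<d_*$ are covered by Proposition~\ref{prop:low}.

Suppose now that $\omega$ fails \eqref{eq:osgood} and that $d\ge d_*$. For the two time-dependent classes, Theorems~\ref{thm:main} and~\ref{thm:line} show that (1) fails.

For the autonomous classes, apply one of these two theorems in dimension $d-1$ on the interval $[0,T/2]$. We obtain a field $v$, divergence-free if $d\ge3$, and a solution $\mu$ with $\mu_0=0$ and $\mu_{T/2}\ne0$. Extend $v$ by zero to all times, and extend $\mu$ by its values at the endpoints. On $\R^{d-1}\times\R$ define
\[
\tilde v(x,z)\eqdef\big(v_z(x),1\big),\qquad\tilde\mu_t\eqdef\psi(z-t)\,\mu_z(\mathrm dx)\diff z,
\]
where $0\ne\psi\in\mcC_c^\infty((-T/2,0))$. The field $\tilde v$ is bounded and autonomous, has a unique flow, and is divergence-free if $v$ is. It has modulus $C\omega$, because $v$ has this modulus jointly in time and space. Moreover
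\[
\partial_t\tilde\mu+\dive(\tilde v\tilde\mu)=\psi(z-t)\big(\partial_z\mu+\dive_x(v\mu)\big)=0 .
\]
Since $\tilde\mu_0=0$ and $\tilde\mu_T\ne0$, this solution is not Lagrangian, and (1) fails.
\end{proof}

\end{document}
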